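# Additively Separable Hedonic Games of Treewidth Two Have a Nonempty Core

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an Additively Separable Hedonic Game (ASHG), the agents are the vertices of a graph and each agent assigns a value to each of her neighbors. A partition of the agents is core stable if no group can break away to the strict benefit of all its members. Such a partition always exists on forests, by a classical theorem that holds for arbitrary preferences. On the other hand, Hanaka, Köhler and Lampis showed that deciding existence is $\Sigma_2^p$-complete on graphs of bounded treewidth. We determine exactly at which treewidth stability is lost.

Our main result is that every ASHG of treewidth at most two has a core stable partition, even if preferences are asymmetric. The proof removes agents one at a time by second-price auctions. It applies to a wider class of games, in which neighbors choose from menus of bilateral contracts. For these games we obtain a characterization: a graph guarantees a nonempty core if and only if it has no $K_4$ minor.

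The proof is constructive. It finds a core stable partition in pseudo-polynomial time, and in polynomial time on outerplanar graphs. Assuming P $\ne$ NP, we identify all minor-closed classes of treewidth two on which polynomial time is possible.

Finally, we show that the full difficulty of the problem is present at treewidth three. For symmetric games on planar graphs of treewidth three, existence is $\Sigma_2^p$-complete. With unary weights it is NP-complete, even if blocking coalitions have constant size. This settles the planar case, which was asked about by Peters.

## 1 Introduction

*Hedonic games* [2, 4] describe agents who must be divided into coalitions and who care only about the members of their own coalition. Their best-known succinct form is the *Additively Separable Hedonic Game* (ASHG). Here the agents are the vertices of a graph, each agent assigns a positive or negative weight to each neighbor, and her utility is the total weight of the neighbors placed with her.

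The central notion of group stability for these games is the *core*. It consists of the partitions in which no set of agents would all be strictly better off in a coalition of their own. Unfortunately, the core may be empty, even if preferences are symmetric [1, 2]. Deciding whether it is empty lies at the second level of the polynomial hierarchy: the existence problem is $\Sigma_2^p$-complete [18], also for symmetric games of bounded degree [16]. One would therefore like to know which structural properties of a game ensure that a stable partition exists and can be found.

Several sufficient conditions restrict the preferences [2, 5, 9]. Among conditions on the graph, the basic one is acyclicity. If coalitions must be connected in a forest, then every hedonic game has a core stable partition. This follows from work of Le Breton, Owen and Weber [14] and Demange [7], and it covers ASHGs on forests. For general preferences the theorem is best possible, since every graph with a cycle supports a game with an empty core (see Igarashi and Elkind [13]).

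Work on tree-like graphs has accordingly concentrated on deciding existence. Peters [15] proved fixed-parameter tractability for treewidth plus maximum degree. Hanaka, Köhler and Lampis [12] then studied ASHGs of low treewidth systematically, and their findings are largely negative. Verifying a given partition is coNP-complete on graphs of vertex cover number two, and hence of treewidth two. Deciding existence is $\Sigma_2^p$-complete on graphs of vertex cover number twelve. The instances of the latter reduction contain copies of $K_6$, so they leave open the smallest treewidths as well as planar graphs.

**Our results.** We show that for additive preferences the guarantee of stability does not stop at forests.

- **Every ASHG of treewidth at most two has a core stable partition** (Theorem 3). The weights are arbitrary and need not be symmetric. This covers all series-parallel and all outerplanar graphs. To our knowledge it is the first theorem that guarantees a nonempty core for all weights on a treewidth class larger than forests.
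- **Excluding $K_4$ is the exact condition** (Theorem 6). We prove existence for *menu games*, where two neighbors in the same coalition choose one of several contracts. A graph guarantees stability for all menu games if and only if it has no $K_4$ minor. Likewise, a minor-closed class guarantees stability for all ASHGs if and only if it excludes $K_4$.
- **We classify the search problem** (Theorems 7 and 8, Corollary 9). At treewidth two, a core stable partition can be found in pseudo-polynomial time. On a minor-closed class of such graphs, it can be found in polynomial time if the class excludes some $K_{2,q}$. Otherwise the task is NP-hard.
- **Treewidth three is as hard as possible** (Theorem 10). For symmetric games on planar graphs of treewidth three, existence is $\Sigma_2^p$-complete, and it is NP-complete if weights are given in unary. It is also NP-complete if only coalitions of at most $k$ agents may block, for every fixed $k\ge 18$.

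Together these results determine the complexity of core existence for every fixed treewidth:

| | treewidth $\le 2$ | treewidth $\le t$, any fixed $t\ge3$ |
|---|---|---|
| core, binary weights | always nonempty | $\Sigma_2^p$-complete |
| core, unary weights (symmetric) | always nonempty | NP-complete |
| $k$-core, fixed $k\ge18$, unary weights | always nonempty | NP-complete |

Peters [16] asked for the complexity of core existence on planar graphs, which Theorem 10 determines. Hanaka, Köhler and Lampis [12] asked whether combining $k$ with a structural parameter such as treewidth avoids their lower bounds. For the existence problem with polynomially bounded weights, the last row shows that $k$ plus treewidth does not.

Our existence proof follows Demange [7] in assigning each agent a guaranteed utility, working from the leaves of a decomposition. The obstacle at treewidth two is that an agent has *two* remaining neighbors. They compete for her when they are apart and share her when they are together. We resolve the competition by a second-price auction [17], and additivity ensures that the resulting guarantee can also be met when she is shared. The closest result we know for this class of graphs concerns welfare rather than stability: Chopra [6] showed that cycle inequalities describe the graph partitioning polytope of a series-parallel graph. We do not use it.

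## 2 Preliminaries

An ASHG $(G,w)$ consists of a simple graph $G=(V,E)$ and, for each edge $uv$, two weights $w(u,v)$ and $w(v,u)$. The weight $w(u,v)$ is the value of $v$ to $u$, and it is $0$ if $u$ and $v$ are not adjacent. The game is *symmetric* if $w(u,v)=w(v,u)$ for all $u,v$, and we then write $w(uv)$.

The utility of $u\in X$ in a coalition $X$ is $\mathtt{ut}(X,u)=\sum_{v\in X}w(u,v)$. For a partition $\mathcal P$ of $V$, we write $\mathtt{ut}_{\mathcal P}(u)$ for the utility of $u$ in her own coalition. Two agents are *together* if they are in the same coalition and *apart* otherwise. A partition is *individually rational* if all utilities are nonnegative.

**Definition 1 (Core stability).** A nonempty set $X\subseteq V$ *blocks* $\mathcal P$ if $\mathtt{ut}(X,u)>\mathtt{ut}_{\mathcal P}(u)$ for every $u\in X$. The partition $\mathcal P$ is *core stable* if no set blocks it. It is *$k$-core stable* [10] if no set of size at most $k$ blocks it.

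Since singletons may block, both notions imply individual rationality. The problem Core Stability (CS) asks whether a given ASHG has a core stable partition, and $k$-CS asks for a $k$-core stable one. In computational statements the weights are integers, encoded in binary unless stated otherwise, and $w_{\max}$ is their largest absolute value. In existence statements they may be arbitrary reals.

### 2.1 Graph parameters

We write $n$, $\Delta$ and $\mathtt{tw}$ for the number of vertices, the maximum degree and the treewidth. We use the following standard facts [8].

- A graph has treewidth at most two if and only if it has no $K_4$ minor. Every nonempty simple graph of this kind has a vertex of degree at most two.
- Outerplanar graphs have neither a $K_4$ nor a $K_{2,3}$ minor.
- *Gluing* two graphs along an edge means identifying an edge of one with an edge of the other. This preserves planarity, and it preserves any common upper bound on the treewidth.

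### 2.2 Menu games

Removing an agent from an ASHG will leave her two neighbors with a choice of how to treat her. We therefore work in a class of games that can express such choices.

**Definition 2 (Menu game).** A *menu game* is a loopless graph, possibly with parallel edges, in which every edge $e=uv$ has a nonempty finite *menu* $M_e\subseteq\mathbb R^2$. An entry of $M_e$ specifies one amount for $u$ and one for $v$.

An *agreement* on a set $X$ selects one entry for every edge with both ends in $X$. The *payoff* of $u\in X$ is the sum of her amounts in the selected entries. An *outcome* is a partition together with an agreement on each coalition. It is *stable* if no nonempty set has an agreement that strictly raises the payoff of each of its members.

An ASHG is the menu game with $M_{uv}=\{(w(u,v),w(v,u))\}$, and its stable outcomes are exactly its core stable partitions. We use two simplifications.

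- *Merging* replaces two parallel edges by one edge whose menu consists of all sums of an entry of the first and an entry of the second. This does not change the payoff vectors available to any set.
- *Pruning* repeatedly deletes an entry that is coordinatewise at most another entry of the same menu. A stable outcome of the pruned game is stable in the original game, since a blocking set could replace each deleted entry by a retained one that dominates it.

## 3 Core Stability on Graphs of Treewidth Two

In this section we prove the main theorem and then show that its hypothesis cannot be weakened.

**Theorem 3.** *Every menu game on a graph of treewidth at most two has a stable outcome. In particular, every ASHG of treewidth at most two has a core stable partition.*

### 3.1 Eliminating an agent

We first describe the idea. Let $z$ have two neighbors, $x$ and $y$. Each of them bids the largest amount that she can give to $z$ without making a loss on their common edge. The higher bidder, say $x$, wins. Agent $z$ is promised the *lower* bid $\gamma$, and $x$ keeps the best amount $\alpha$ that is compatible with this promise.

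If $x$ and $y$ end up apart, then $z$ follows $x$, and $y$ cannot profitably lure her away. If they end up together, they may treat $z$ in any way that keeps the promise, and these possibilities form the menu of a new edge $xy$.

The danger is that $x$ and $y$ might prefer to abandon $z$ altogether. The second price removes this danger. If $\gamma>0$, then *both* neighbors can pay $\gamma$ without a loss, so keeping $z$ costs them nothing.

**Lemma 4.** *Let $\Gamma$ be a menu game on a simple graph $G$, and let $z$ be a vertex of degree at most two. Let $G'$ be $G-z$, with an additional edge between the neighbors of $z$ if there are two. There is a menu game $\Gamma'$ on $G'$ such that every stable outcome of $\Gamma'$ extends to a stable outcome of $\Gamma$.*

**Proof.** All edges of $G-z$ keep their menus. Suppose first that $z$ has two neighbors $x,y$. Let $A$ be the menu of $xz$, with entries $(a,s)$ giving $a$ to $x$ and $s$ to $z$. Let $B$ be the menu of $yz$, with entries $(b,t)$ giving $b$ to $y$ and $t$ to $z$. Put $A_0=A\cup\{(0,0)\}$ and $B_0=B\cup\{(0,0)\}$. The two bids are
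$$\sigma=\max\{s:(a,s)\in A_0,\ a\ge0\},\qquad \tau=\max\{t:(b,t)\in B_0,\ b\ge0\}.$$
By symmetry we may assume that $\sigma\ge\tau$. Define
$$\gamma=\tau\ge 0,\qquad \alpha=\max\{a:(a,s)\in A_0,\ s\ge\gamma\}.$$
An entry attaining $\sigma$ is a candidate in the last maximum, so $\alpha$ is well defined and $\alpha\ge0$.

Call a pair $(a,b)$ *admissible* if there are entries $(a,s)\in A$ and $(b,t)\in B$ with $s+t\ge\gamma$, or if $\gamma=0$ and $(a,b)=(0,0)$. We record three facts.

1. There is an entry $(\alpha,s)\in A$ with $s\ge\gamma$, or else $\alpha=\gamma=0$.
2. If $(a,s)\in A$ and $s>\gamma$, then $a\le\alpha$. If $(b,t)\in B$ and $t>\gamma$, then $b<0$.
3. Some admissible pair $(a,b)$ satisfies $a\ge0$ and $b\ge0$.

The first two facts follow from the definitions of $\alpha$ and $\tau$. The third is clear if $\gamma=0$. If $\gamma>0$, then $\sigma\ge\tau>0$, so the bids are attained by entries $(a,\sigma)\in A$ and $(b,\tau)\in B$ with $a,b\ge0$. Since $\sigma+\tau\ge\gamma$, the pair $(a,b)$ is admissible.

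We give the new edge $xy$ the menu
$$C=\{(a-\alpha,\ b):(a,b)\text{ is admissible}\},$$
where the first amount goes to $x$. This menu is nonempty by Fact 3. This completes the definition of $\Gamma'$.

*Extending an outcome.* Take a stable outcome of $\Gamma'$, with payoffs $\pi'$. We keep its coalitions and its entries on the edges of $G-z$, and we place $z$ as follows.

- Suppose that $x$ and $y$ are apart. By Fact 1, either we add $z$ to the coalition of $x$ using an entry $(\alpha,s)$ with $s\ge\gamma$, or $\alpha=\gamma=0$ and we leave $z$ alone.
- Suppose that $x$ and $y$ are together and use the entry $(a-\alpha,b)$ on the new edge. Either we add $z$ to their coalition using entries $(a,s)$ and $(b,t)$ with $s+t\ge\gamma$, or $a=b=\gamma=0$ and we leave $z$ alone.

In both cases the resulting payoffs $\pi$ satisfy
$$\pi(z)\ge\gamma,\qquad \pi(x)=\pi'(x)+\alpha,\qquad \pi(v)=\pi'(v)\ \text{ for all } v\notin\{x,z\}. \tag{1}$$

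*Stability.* Suppose that a set $X$ blocks this outcome through an agreement with payoffs $\varphi$. If $z\in X$, then $\varphi(z)>\gamma\ge0$, so $X$ contains a neighbor of $z$. Hence $X'=X\setminus\{z\}$ is nonempty. We construct an agreement on $X'$ in $\Gamma'$ whose payoffs $\varphi'$ satisfy
$$\varphi'(x)\ge\varphi(x)-\alpha\ \text{ if }x\in X',\qquad \varphi'(v)\ge\varphi(v)\ \text{ for all other }v\in X'. \tag{2}$$
By (1), this agreement blocks the outcome of $\Gamma'$, which is a contradiction.

We keep the entries on the edges of $G-z$ and distinguish four cases.

- If $x,y,z\in X$, let $(a,s)$ and $(b,t)$ be the entries used at $z$. Then $s+t=\varphi(z)>\gamma$, so we can use $(a-\alpha,b)$ on the new edge.
- If $x,y\in X$ and $z\notin X$, we use the entry given by Fact 3. It gives at least $-\alpha$ to $x$ and at least $0$ to $y$.
- If $X$ contains $z$ and exactly one of $x,y$, then $z$ receives more than $\gamma$ from a single edge. By Fact 2, the other end of that edge receives at most $\alpha$ if it is $x$, and a negative amount if it is $y$. Dropping the edge therefore gives (2).
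- If $z\notin X$ and $X$ contains at most one of $x,y$, no payoff changes, and (2) holds because $\alpha\ge0$.

This proves the lemma when $z$ has two neighbors. If $z$ has only one neighbor $x$, we set $\gamma=0$, define $\alpha$ as before, and add no edge. The same proof applies with the cases involving $y$ omitted. If $z$ is isolated, we leave her alone. Her payoff is always $0$, so she belongs to no blocking set. ∎

**Proof of Theorem 3.** We use induction on the number of vertices, the case of one vertex being trivial. After merging parallel edges, there is a vertex $z$ of degree at most two, and we apply Lemma 4. Up to parallel edges, $G'$ arises from $G$ by deleting $z$ or contracting an edge at $z$, so it has treewidth at most two. By induction $\Gamma'$ has a stable outcome, and hence so does $\Gamma$. ∎

Finiteness of the menus was used only to ensure that the maxima exist. The proof therefore works for all nonempty compact menus. For example, neighbors may be allowed to make bounded side payments.

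### 3.2 The excluded minor

Four agents suffice to destroy stability.

**Example 5.** Consider the following ASHG on $K_4$, where the entry in row $u$ and column $v$ is $w(u,v)$.

| | $p$ | $x$ | $y$ | $z$ |
|---|---|---|---|---|
| $p$ | | $-3$ | $4$ | $2$ |
| $x$ | $4$ | | $-2$ | $1$ |
| $y$ | $-2$ | $3$ | | $-4$ |
| $z$ | $1$ | $2$ | $-4$ | |

Agent $z$ has negative utility in every coalition containing $y$. Each of $\{p,x\}$, $\{p,y\}$, $\{x,y\}$ and $\{p,x,z\}$ also has a member with negative utility. An individually rational partition can thus use only singletons and the sets $\{p,x,y\}$, $\{p,z\}$, $\{x,z\}$. These three sets pairwise intersect, so at most one of them is used.

If $\{p,x,y\}$ is used, then $\{p,z\}$ blocks. If $\{p,z\}$ is used, or if all agents are alone, then $\{x,z\}$ blocks. If $\{x,z\}$ is used, then $\{p,x,y\}$ blocks. Hence the core is empty.

**Theorem 6.** *For a graph $G$ the following are equivalent.*

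1. *$G$ has no $K_4$ minor.*
2. *Every menu game on $G$ has a stable outcome.*
3. *Every ASHG on every minor of $G$ has a core stable partition.*

**Proof.** By Theorem 3, the first statement implies the other two. By Example 5, the third implies the first. It remains to construct a menu game without a stable outcome when $G$ has a $K_4$ minor. We do so by making each branch set of the minor behave as one agent of Example 5.

Let $B_p,B_x,B_y,B_z$ be disjoint, connected and pairwise adjacent vertex sets. Fix a spanning tree of each $G[B_u]$, and fix one edge between each pair $B_u,B_v$. Let $\Pi=8n^2+48n$. The menus are as follows.

- The fixed edge between $B_u$ and $B_v$ has the single entry $(n\,w(u,v),\ n\,w(v,u))$, with $w$ as in Example 5.
- Each tree edge has the entries $(4n+j,\ 4n-j)$ for all integers $j$ with $|j|\le2\Pi$. We call $j$ the *transfer*.
- Every other edge has the single entry $(0,0)$.

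When all transfers are zero, the absolute values of all amounts sum to at most $\Pi$.

Suppose that there is a stable outcome, with payoffs $\pi$. These are nonnegative integers. Let
$$\operatorname{val}(u)=\sum_{v\in B_u}\pi(v)-8n(|B_u|-1).$$
We claim that no nonempty set $Y\subseteq\{p,x,y,z\}$ satisfies
$$n\cdot\mathtt{ut}(Y,u)\ge\operatorname{val}(u)+n\quad\text{for all }u\in Y. \tag{3}$$

Indeed, suppose that $Y$ satisfies (3), and consider the coalition $\bigcup_{u\in Y}B_u$. In it, the total payoff of $B_u$ is $8n(|B_u|-1)+n\cdot\mathtt{ut}(Y,u)$, whatever the transfers. This total is at least $\sum_{v\in B_u}(\pi(v)+1)$, so we can divide it into integers $\varphi(v)>\pi(v)$.

To realize this division, fix one side of each tree edge. Transfer to that side the difference between its total under $\varphi$ and its total under zero transfers. Both totals have absolute value at most $\Pi$, so this transfer is allowed. The coalition therefore blocks, which proves the claim.

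Suppose that some $B_u$ meets two coalitions. Then one of its tree edges is unused. The positive weights of each agent in Example 5 sum to at most $6$, so $\operatorname{val}(u)\le-8n+6n$, and $Y=\{u\}$ satisfies (3).

Thus each $B_u$ lies within one coalition. The outcome then induces a partition $\mathcal Q$ of $\{p,x,y,z\}$ with $\operatorname{val}(u)=n\cdot\mathtt{ut}_{\mathcal Q}(u)$. By Example 5 some set $Y$ blocks $\mathcal Q$, and this set satisfies (3), a contradiction. ∎

## 4 Finding a Core Stable Partition

Theorem 3 makes CS trivial at treewidth two, so we turn to the problem of producing a stable partition. We show that large weights together with large $K_{2,q}$ minors make this problem hard, and that removing either of the two makes it easy.

### 4.1 A Hardness Result

The reduction below adapts the one used in [12] for verification. There the partition is part of the input. Here we must be able to read the answer from *any* stable partition.

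**Theorem 7.** *Unless P = NP, no polynomial-time algorithm finds a core stable partition in symmetric ASHGs of vertex cover number two.*

**Proof.** We reduce from Partition [11]. Given positive integers $a_1,\dots,a_m$ with sum $2h$, we must decide whether $a(I):=\sum_{i\in I}a_i$ equals $h$ for some $I\subseteq[m]$. Let $K=m+2$ and $L=2Kh+m+2$. We create two agents $x,y$ with $w(xy)=L$. All other agents are adjacent only to $x$ and $y$, with the following weights.

| agent | weight to $x$ | weight to $y$ |
|---|---|---|
| $v_i$, $i\in[m]$ | $Ka_i+1$ | $-Ka_i$ |
| $v_0$ | $-Kh$ | $Kh+1$ |
| $x'$ | $1$ | $-L$ |
| $y'$ | $-L$ | $Kh+m$ |

For each of $x$ and $y$, the positive weights other than $w(xy)$ sum to $L-1$.

Let $\mathcal P$ be core stable. Then $x$ and $y$ are together, since otherwise $\{x,y\}$ blocks. By individual rationality, their coalition contains neither $x'$ nor $y'$, so $x'$ and $y'$ have utility $0$. Each $v_i$, including $v_0$, has utility $1$ if she is in this coalition and $0$ otherwise. The sets $\{x,x',v_1,\dots,v_m\}$ and $\{y,y',v_0\}$ do not block, so both $x$ and $y$ have utility at least $L-1$.

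Let $I\subseteq[m]$ index the agents $v_i$ that are with $x$. Let $\varepsilon=1$ if $v_0$ is with $x$, and let $\varepsilon=0$ otherwise. The two bounds on the utilities read
$$K(a(I)-\varepsilon h)+|I|\ge-1,\qquad K(\varepsilon h-a(I))+\varepsilon\ge-1 .$$
Since $K=m+2$, they force $a(I)=\varepsilon h$.

If $\varepsilon=1$, then $I$ is a solution. If $\varepsilon=0$, then $I=\emptyset$, and $x$ and $y$ have utility exactly $L$. In this case there is no solution, because a solution $I^*$ would give the blocking coalition $\{x,y,v_0\}\cup\{v_i:i\in I^*\}$. Hence $\mathcal P$ decides the instance. ∎

### 4.2 Algorithms

**Theorem 8.** *Given an ASHG of treewidth at most two, a core stable partition can be computed in time $(\Delta w_{\max})^2(n+\log w_{\max})^{O(1)}$. If the graph has no $K_{2,q}$ minor, it can be computed in time $(n^q+\log w_{\max})^{O(1)}$. In particular, the problem is polynomial-time solvable on outerplanar graphs.*

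**Proof.** We follow the proof of Theorem 3, pruning after every elimination and every merge. With each new entry we store how it was obtained, so that outcomes can be extended in reverse order. There are $O(n)$ steps. If all pruned menus have at most $N$ entries, each step generates and sorts $O(N^2)$ pairs. It thus suffices to bound $N$ and the size of the numbers. Note that a pruned menu has at most one entry for each value of its first coordinate.

*Bounding the numbers.* For an edge $e$ with an end $v$, let $\operatorname{span}(e,v)$ be the length of the shortest interval that contains $0$ and all amounts that $M_e$ offers to $v$. Initially $\sum_{e\ni v}\operatorname{span}(e,v)\le\Delta w_{\max}$ for each $v$. Merging and pruning do not increase this sum.

Neither does elimination. In the notation of Lemma 4, let $S$ be the set of first coordinates of $A_0$. Every amount that $C$ offers to $x$ lies in $S-\alpha$, and so does $0$, because $\alpha\in S$. Every amount that $C$ offers to $y$ is a first coordinate of $B_0$.

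Hence all amounts are integers of absolute value at most $\Delta w_{\max}$, and $N\le\Delta w_{\max}+1$. This gives the first bound.

*Excluding $K_{2,q}$.* We associate a connected subgraph $G_e$ of the input graph with each current edge $e=xy$. For an input edge, $G_e$ is the edge itself. For an edge created by elimination or merging, it is the union of the subgraphs of the two edges it replaces. The vertices of $G_e$ other than $x$ and $y$ have been eliminated, and they lie in the subgraph of no other current edge. Let $n_e$ be their number.

Let $\mu(e)$ be the largest $\mu$ such that $G_e$ has disjoint connected sets $X\ni x$, $Y\ni y$ and $Z_1,\dots,Z_\mu$, with every $Z_i$ adjacent to both $X$ and $Y$. Then $\mu(e)<q$. We show by induction that
$$|M_e|\le(n_e+1)^{\mu(e)},$$
which gives $N\le n^q$. The inequality holds for input edges.

Suppose that $f$ results from merging $e$ and $e'$. Then $G_e$ and $G_{e'}$ share only their two ends, so $\mu(f)\ge\mu(e)+\mu(e')$. Since $|M_f|\le|M_e|\,|M_{e'}|$, the inequality holds for $f$.

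Suppose that $f=xy$ results from eliminating $z$, with $e=xz$ and $e'=zy$ named as in Lemma 4. The interior of an $x$–$y$ path in $G_f$ shows that $\mu(f)\ge1$. Also $\mu(f)\ge\mu(e)$, because the set containing $z$ can be extended along a $z$–$y$ path in $G_{e'}$. The first coordinates of $M_f$ lie in $S-\alpha$, so
$$|M_f|\le|M_e|+1\le(n_e+1)^{\mu(f)}+1\le(n_e+2)^{\mu(f)}\le(n_f+1)^{\mu(f)}. \qquad ∎$$

**Corollary 9.** *Let $\mathcal C$ be a minor-closed class of graphs.*

1. *If $K_4\in\mathcal C$, then some ASHG on a graph of $\mathcal C$ has an empty core.*
2. *If $K_4\notin\mathcal C$ and $K_{2,q}\in\mathcal C$ for all $q$, then the core is always nonempty. A core stable partition can be found in pseudo-polynomial time, but not in polynomial time unless P = NP.*
3. *In all other cases, a core stable partition always exists and can be found in polynomial time.*

**Proof.** The graphs in Theorem 7 are minors of graphs $K_{2,q}$. The claims now follow from Example 5 and Theorems 3, 7 and 8. ∎

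## 5 Core Stability on Graphs of Treewidth Three

Example 5 is asymmetric, so one might hope that symmetric games remain stable at treewidth three. In this section we show that they do not, and that the existence problem becomes complete for the natural complexity class in each case.

**Theorem 10.** *For symmetric ASHGs on planar graphs of treewidth at most three, the following hold.*

1. *CS is $\Sigma_2^p$-complete.*
2. *CS is NP-complete if weights are given in unary.*
3. *For every fixed $k\ge18$, $k$-CS is NP-complete, even if weights are given in unary.*

A single reduction proves all three statements. We build an asymmetric game around Example 5 and then make it symmetric with a gadget. As in [12], two special agents together enforce an exact subset sum. As in [16], helper agents guarantee their partners a minimum utility.

### 5.1 An Auxiliary Gadget

Let $(G,w)$ be an ASHG with integer weights. Call an edge $uv$ *skew* if $w(u,v)\ne w(v,u)$. We construct a symmetric game $(G',w')$ in which all other edges keep their weights.

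Let $D=w_{\max}+2$. For each skew edge $e=uv$, put $a_e=D+w(u,v)$ and $b_e=D+w(v,u)$, and note that $a_e,b_e\ge2$. We add two agents $m_e$ and $o_e$ and set
$$w'(uv)=-D,\qquad w'(um_e)=a_e,\qquad w'(vm_e)=b_e,$$
$$w'(m_eo_e)=a_e+b_e-1,\qquad w'(uo_e)=w'(vo_e)=\rho .$$
Here $-\rho$ is one more than the sum of all positive weights of $G'$. Thus both ends of an edge of weight $\rho$ have negative utility whenever they are together.

The graph $G'$ is obtained by gluing a copy of $K_4$ along each skew edge. If $G$ is planar and has treewidth at most three, the same is therefore true of $G'$.

The gadget simulates the edge $e$ provided that $m_e$ is willing to take part. She joins a blocking coalition only if she is not already with $u$ and $v$. Accordingly, we call a coalition $X$ that blocks a partition $\mathcal P$ of $V(G)$ *fresh* if the ends of every skew edge inside $X$ are apart in $\mathcal P$. The *cost* of $X$ is $|X|$ plus the number of skew edges inside $X$.

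**Lemma 11.** *The game $(G',w')$ has the following properties.*

1. *If $(G,w)$ has a core stable partition, then so does $(G',w')$.*
2. *Let $k\ge2$. If every individually rational partition of $(G,w)$ has a fresh blocking coalition of cost at most $k$, then $(G',w')$ has no $k$-core stable partition.*

**Proof.** Call a set $Y\subseteq V(G')$ *regular* if, for every skew edge $e=uv$, the following holds: whenever $Y$ contains $m_e$ and one of $u,v$, it contains both $u$ and $v$. For a regular set $Y$,
$$\mathtt{ut}'(Y,u)\le\mathtt{ut}(Y\cap V(G),u)\quad\text{for all }u\in Y\cap V(G), \tag{4}$$
where $\mathtt{ut}'$ denotes utility in $G'$. Indeed, the gadget of $uv$ contributes at most $0$ to $u$ if $v\notin Y$. If $v\in Y$, it contributes at most $-D+a_e=w(u,v)$.

For the first statement, let $\mathcal P$ be core stable. We extend it to a partition $\mathcal P'$ as follows. If the ends of a skew edge $e$ are together, then $m_e$ joins them and $o_e$ stays alone. Otherwise we form the coalition $\{m_e,o_e\}$. The original agents keep their utilities, each $m_e$ has utility at least $a_e+b_e-1$, and all utilities are nonnegative.

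Suppose that $Y$ blocks $\mathcal P'$. Then $Y$ contains no edge of weight $\rho$. If $o_e\in Y$, then $Y$ contains $m_e$ and neither end of $e$, so $m_e$ does not improve. Hence $Y$ contains no agent $o_e$. An agent $m_e\in Y$ then needs both ends of $e$ in order to improve. So $Y$ is regular and meets $V(G)$. By (4), the set $Y\cap V(G)$ blocks $\mathcal P$, a contradiction.

For the second statement, suppose that $\mathcal P'$ is $k$-core stable, and let $\mathcal P$ be its restriction to $V(G)$. Every coalition of $\mathcal P'$ is regular. Otherwise some $m_e$ is with exactly one end of $e$, and hence not with $o_e$. Her utility is then less than $a_e+b_e-1$, and $\{m_e,o_e\}$ blocks.

By (4), we have $0\le\mathtt{ut}'_{\mathcal P'}(u)\le\mathtt{ut}_{\mathcal P}(u)$ for all $u\in V(G)$. In particular $\mathcal P$ is individually rational, so it has a fresh blocking coalition $X$ of cost at most $k$. Add to $X$ the agent $m_e$ for every skew edge $e$ inside $X$. The resulting set has at most $k$ members, and each $u\in X$ has utility $\mathtt{ut}(X,u)$ in it. Each added agent $m_e$ has utility $a_e+b_e$ in it. By freshness, she has at most $a_e+b_e-1$ in $\mathcal P'$. So this set blocks $\mathcal P'$, a contradiction. ∎

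### 5.2 The reduction

We reduce from the following problem, which we call Sum Avoidance. The input is a list of pairs of positive integers, together with positive integers $T$ and $r$. The question is whether one number can be selected from each pair so that no set of at most $r$ pairs has selected numbers summing to $T$.

**Lemma 12.** *Sum Avoidance is $\Sigma_2^p$-hard. It is NP-hard if $r=4$ and all numbers are given in unary.*

**Proof.** The following problem is $\Sigma_2^p$-hard ([3, Lemma 6.2], also used in [12]). Given positive integers $c_1,\dots,c_g$, $d_1,\dots,d_h$ and $t$, decide whether there is a set $I\subseteq[g]$ such that $\sum_{i\in I}c_i+\sum_{j\in J}d_j\ne t$ for every $J\subseteq[h]$.

Let $M=1+t+\sum_i c_i+\sum_j d_j$. Take the pairs $(2^iM,\ 2^iM+c_i)$ for $i\in[g]$ and the pairs $(d_j,d_j)$ for $j\in[h]$. Set $T=t+M\sum_{i=1}^g2^i$ and $r=g+h$. A selection corresponds to a set $I$. By considering quotient and remainder modulo $M$, a set of pairs sums to $T$ exactly when it includes the first $g$ pairs and the terms $c_i$ and $d_j$ that occur sum to $t$. The two instances are thus equivalent.

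For the second claim, take a 3-SAT formula with $\nu$ variables and three distinct variables per clause. Number its literals $1,\dots,2\nu$. Let $B=13\nu^2$ and define
$$\operatorname{code}(\ell)=\ell+B\ell^2+B^2\ell^3 .$$
For three literals, both $\sum\ell$ and $\sum\ell^2$ are less than $B$. The sum of their codes therefore determines their first three power sums, and hence determines the literals by Newton's identities. For a clause $c$, let $\operatorname{code}(c)$ be the sum of the codes of its literals. Let $H=1+12\max_\ell\operatorname{code}(\ell)$.

For each variable with literals $\ell,\bar\ell$, take the pair $(H+\operatorname{code}(\ell),\ H+\operatorname{code}(\bar\ell))$. For each clause $c$, take a pair with both numbers equal to $5H-\operatorname{code}(c)$. Set $T=8H$ and $r=4$. All these numbers are polynomially bounded.

We read a selection as the assignment that makes the selected literals false. A set of $i$ literal numbers and $j$ clause numbers with $i+j\le4$ has a sum that differs from $(i+5j)H$ by less than $H$. It therefore sums to $T$ exactly when $i=3$, $j=1$ and the codes cancel. This happens exactly when the set consists of a clause and its three literals, all false. Hence a selection avoids $T$ if and only if the assignment satisfies the formula. ∎

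**Proof of Theorem 10.** Membership in $\Sigma_2^p$ is immediate, and $k$-CS is in NP for fixed $k$. For the second statement we guess a partition and verify it. Verification takes time $(\Delta w_{\max})^{O(\mathtt{tw})}n^{O(1)}$ by [12], which is polynomial for unary weights and any fixed treewidth.

For hardness, take an instance of Sum Avoidance. We create four agents $p,x,y,z$. For the $i$-th pair we create a helper $f_i$ and two *items*, one for each number of the pair. Write $a_u$ for the number of item $u$, and $a(I)$ for the total of a set $I$ of items. Let
$$K=r+1,\qquad L=1+K\Big(T+\sum_u a_u\Big).$$
The weights involving $p,x,y,z$ are the following, where the row is the evaluating agent and blank entries are $0$.

| | $p$ | $x$ | $y$ | $z$ | item $u$ |
|---|---|---|---|---|---|
| $p$ | | $-3$ | $4$ | $2$ | |
| $x$ | $3L+1-KT$ | | $-2L$ | $L$ | $Ka_u$ |
| $y$ | $-2L$ | $2L+K(T+1)$ | | $-4$ | $-Ka_u-1$ |
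| $z$ | $1$ | $2$ | $-4$ | | |
| item $u$ | | $-3$ | $4$ | | |

In addition, $f_i$ has a symmetric edge of weight $2$ to each of her two items, and these items share a symmetric edge of weight $-7$. Call this game $(G,w)$.

The graph $G$ is obtained from the $K_4$ on $\{p,x,y,z\}$ by gluing one $K_4$ per pair along $xy$, and then gluing a triangle along the edge between the two items of each pair. Hence $G$ is planar and has treewidth three.

We record three observations. All items together contribute less than $L$ to $x$. Two items of the same pair have negative utility whenever they are together. Finally, if $I$ contains at most one item per pair, then in the coalition $X_I=\{p,x,y\}\cup I$ agent $p$ and all items have utility $1$, while
$$\mathtt{ut}(X_I,x)=L+1+K(a(I)-T),\qquad \mathtt{ut}(X_I,y)=K(T+1-a(I))-|I| .$$
Consequently,
$$\mathtt{ut}(X_I,x)>L\ \text{ and }\ \mathtt{ut}(X_I,y)>0\quad\Longleftrightarrow\quad a(I)=T\ \text{ and }\ |I|\le r. \tag{5}$$

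*A Yes-instance gives a core stable partition.* Fix a selection that avoids $T$. Let $\mathcal P$ consist of $\{x,z\}$, of each helper paired with her unselected item, and of singletons. Then $x$ has utility $L$. Agent $z$, the helpers and the unselected items have utility $2$. All other agents have utility $0$.

Suppose that $X$ blocks $\mathcal P$. A helper can improve only if both of her items are in $X$, which is impossible. Agent $z$ can improve only if $p,x\in X$ and $y\notin X$, but then $p$ has utility $-1$. So $X$ contains neither $z$ nor a helper. The remaining positive weights now give three implications.

- If $X$ contains $p$ or an item, then $y\in X$.
- If $y\in X$, then $x\in X$.
- If $x\in X$, then $p\in X$, because the items give $x$ less than $L$.

Thus $X$ contains $p$, $x$ and $y$. Items have utility at most $1$ in $X$, so only selected items can belong to it. Hence $X=X_I$ for a set $I$ of selected items, and (5) contradicts the choice of the selection.

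*A No-instance gives fresh blocking coalitions.* Let $\mathcal P$ be individually rational. Then $y$ and $z$ are apart, since otherwise $z$ has negative utility.

Suppose first that $x$ and $y$ are together. Then $p$ is with them, since otherwise $x$ has negative utility. So $p$ has utility $1$ and $z$ has utility $0$, and $\{p,z\}$ is a fresh blocking coalition.

Suppose now that $x$ and $y$ are apart. All weights of $y$ other than $w(y,x)$ are negative. So $y$ is with none of her neighbors and has utility $0$. It follows that neither $p$ nor any item is with $x$, as such an agent would have utility at most $-3+2$.

If $x$ and $z$ are apart, then $x$ has utility $0$ and $z$ has utility at most $1$. In this case $\{x,z\}$ is a fresh blocking coalition.

It remains to consider the case that $x$ and $z$ are together. Then $x$ has utility $L$ and $p$ has utility $0$. The two items of each pair are apart, so at least one of them is not with their helper and has utility $0$. Select one such item from each pair. Since we have a No-instance, some set $I$ of at most $r$ selected items has $a(I)=T$. By (5), the coalition $X_I$ blocks. It is fresh, because the ends of every edge inside it are apart in $\mathcal P$.

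In all cases the cost of the blocking coalition is at most $(3+r)+(3+2r)=6+3r$.

*Conclusion.* We apply Lemma 11. The resulting game $(G',w')$ is symmetric and planar and has treewidth three. For a Yes-instance it has a core stable partition, which is $k$-core stable for every $k$. For a No-instance it has no $k$-core stable partition for any $k\ge6+3r$, and hence no core stable partition. All weights are polynomially bounded in the values of the input numbers and the number of pairs. The three hardness claims now follow from Lemma 12, since $6+3r=18$ for $r=4$. ∎

In these instances, deleting $x$ and $y$ leaves components of constant size. The hardness results therefore also hold for graphs of bounded vertex integrity, and hence of bounded tree-depth.

## 6 Conclusion

For arbitrary preferences, the graphs that guarantee core stability are those without a $K_3$ minor. We have shown that when payoffs add up over bilateral relationships, they are those without a $K_4$ minor. For ASHGs this gives a sharp threshold. A stable partition always exists up to treewidth two, and deciding existence is $\Sigma_2^p$-complete from treewidth three on.

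Two questions about existence remain. Theorem 6 characterizes individual graphs for menu games, but only minor-closed classes for ASHGs. It would be interesting to know which subdivisions of $K_4$ support an ASHG with an empty core. For symmetric ASHGs we have located the threshold in terms of treewidth, but we have not determined the excluded minors.

On the algorithmic side, our lower bound for $k$-CS uses polynomially large weights. It does not address the parameterization by $k+\mathtt{tw}+w_{\max}$.
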